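\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mh}{\operatorname{MHM}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cyc}{\operatorname{cyc}}
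\newcommand{\re}{\operatorname{re}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Integral classes of symmetric products]{Integral Hirzebruch classes of symmetric products of complex quasi-projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappell, Maxim, Sch\"urmann, Shaneson and Yokura computed the Hirzebruch classes of the symmetric powers of a complex of mixed Hodge modules in rational homology. We compute them with integer coefficients, torsion included, in algebraic connective $K$-theory. The generating series is a finite product of explicit factors, obtained from the class of the given complex by a power operation. We construct such operations for all permutation products and all twists by representations, and we prove that they are compatible with homotopy invariant operations on topological connective $K$-homology. The rational exponential formula follows. We also show that its terms cannot be lifted to integral classes on the diagonals.
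\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric products $X^{(n)}:=X^n/\Sigma_n$ of a complex quasi-projective variety $X$ are usually singular, even if $X$ is smooth. One would like to obtain their invariants from those of $X$, for all $n$ at once, as the coefficients of one power series. The model is Macdonald's identity $\sum_n\chi(X^{(n)})t^n=(1-t)^{-\chi(X)}$ \cite{Mac}.

Identities of this kind for $L$-, Todd and Chern classes are due to Hirzebruch--Zagier \cite{Za}, Moonen \cite{Mo} and Ohmoto \cite{Oh}. Cappell, Maxim, Sch\"urmann, Shaneson and Yokura \cite[Theorem 1.5]{CMSSY} treated the un-normalized Hirzebruch classes $T_{y*}$ of \cite{BSY}. For a complex of mixed Hodge modules $\MC\in D^b\mh(X)$, with symmetric powers $\MC^{(n)}:=(\pi_*\MC^{\boxtimes n})^{\Sigma_n}$, they proved that
\begin{equation}\label{rational}
\sum_{n\ge0}T_{(-y)*}(\MC^{(n)})\,t^n=\exp\Big(\sum_{r\ge1}\Psi_r\,d^r_*\,T_{(-y)*}(\MC)\,\frac{t^r}{r}\Big).
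\end{equation}
Here $\pi$ is the quotient map and $d^r:X\to X^{(r)}$ is the diagonal, while $\Psi_r$ multiplies $H^{BM}_{2k}$ by $r^{-k}$ and sends $y$ to $y^r$. Maxim and Sch\"urmann \cite{MS} extended \eqref{rational} to equivariant classes and to twists by representations. For recent work on $L$-classes see \cite{Al,SZ}.

These formulae hold in rational homology. In \eqref{rational}, denominators occur in the definition of $T_{y*}$, in $\Psi_r$, and in the exponential. This loses information. By Dold--Thom \cite{DT}, already the symmetric products of $\PP^2$ have homological torsion at every prime; for their integral Chow groups see \cite{CH}. In this paper we determine the Hirzebruch classes of symmetric powers without inverting any integer. The parameter $y$ remains a variable, and $X$ and $\MC$ are as general as in \eqref{rational}.

\medskip
\noindent\emph{Convention.} Varieties are reduced and quasi-projective over $\C$. The dimension of a sheaf is that of its support. Vector bundles have constant rank and are identified with their total spaces. Symmetric groups act on external powers of complexes with the Koszul signs.

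\subsection{Integral Hirzebruch classes}
Let $K_{(k)}(X)$ be the Grothendieck group of coherent sheaves of dimension at most $k$, and $G_0(X)$ that of all coherent sheaves. The \emph{connective $K$-group} $CK_k(X)$ of \cite{Cai,DL} is the image of $K_{(k)}(X)\to K_{(k+1)}(X)$. Write $[\FC]_k\in CK_k(X)$ for the class of a sheaf. The Bott element acts by $\beta[\FC]_k=[\FC]_{k+1}$. Our classes lie in the $\Z[y^{\pm1}]$-module
$$\K(X):=CK_*(X)[y^{-1}],\qquad y:=1-\beta .$$
It has two specializations. The first is $\kappa:\K(X)\to G_0(X)[y^{\pm1}]$, given by $[\FC]_k\mapsto(1-y)^k[\FC]$. The second is $\cyc:\K(X)\to\K(X)/(1-y)=CH_*(X)$.

Call a $\C^*$-equivariant coherent sheaf on a vector bundle $E\to X$ \emph{conic}. Call a conic sheaf, or a closed cone in $E$, \emph{small} if its dimension is at most $\rk E$. Restriction to the zero section attaches to a small conic sheaf $\GC$ a class $\eps[\GC]\in\K(X)$; see Proposition \ref{thom}. If $X$ is closed in a smooth variety $M$, then $\gr^F\MC$ is a complex of small conic sheaves on $T^*M|_X$. We put
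$$\T(\MC):=\eps[\gr^F\MC]\in\K(X),\qquad \T(X):=\T(\Q^H_X).$$
This is the microlocal construction of \cite{Gi,Sab,Ta,AMSS}, with the dimension of the support kept on record; we use it as a definition. It is independent of $M$, and
\begin{equation}\label{special}
td_*\,\kappa\,\T(\MC)=T_{(-y)*}(\MC),\qquad \cyc\T(\MC)=c_*(\MC),
\end{equation}
where $c_*(\MC)$ is the MacPherson class \cite{MP} of the underlying constructible complex.

As in \cite{CMSSY}, external product followed by addition of zero-cycles makes
$$P\K(X):=\prod_{n\ge0}\K(X^{(n)})\,t^n$$
a commutative ring, the \emph{Pontrjagin ring}. It is covariant for proper maps.

Let $V$ be smooth and irreducible of dimension $k$. Let $q:V\times V^{(n-1)}\to V^{(n)}$ be the addition map, and choose a vector bundle $W$ on $V^{(n)}$ whose sheaf of sections surjects onto $(q_*\OO)^{\oplus k}$. A vector of $W$ over a zero-cycle $D$ defines a $\C^k$-valued function on the support of $D$. Let $C_n(V)\subset W$ be the reduced cone of vectors for which this function is zero. We shall see that $C_n(V)$ is small, and that
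$$\zeta_V(t):=1+\sum_{n\ge1}\eps[\OO_{C_n(V)}]\,t^n\in P\K(V)$$
is independent of the bundles $W$. The integral form of \eqref{rational} is the following.

\begin{theorem}\label{product}
Let $X$ be a variety and $\MC\in D^b\mh(X)$. Write, as one always can,
$$\T(\MC)=\sum_i m_i\,y^{p_i}f_{i*}[\OO_{V_i}]_{k_i}\qquad(m_i,p_i\in\Z),$$
with $V_i$ smooth and irreducible of dimension $k_i$, and $f_i:V_i\to X$ proper. For every such expression, one has in $P\K(X)$
\begin{equation}\label{euler}
\sum_{n\ge0}\T(\MC^{(n)})\,t^n=\prod_i\Big(f_{i*}\,\zeta_{V_i}(y^{p_i+k_i}t)\Big)^{(-1)^{k_i}m_i}.
\end{equation}
\end{theorem}

By \cite{MSS}, the choices $\MC=\Q_X^H$, $f_!\Q^H_Y$ and $IC_X^H(\mathcal L)[-\dim X]$ give the integral Hirzebruch classes of $X^{(n)}$, of $[Y^{(n)}\to X^{(n)}]$, and of the twisted intersection complexes of $X^{(n)}$.

\subsection{Power operations}
Let $\Gamma\subset\Sigma_n$ be any subgroup, $R$ a finite-dimensional rational representation of $\Gamma$, and $\pi:X^n\to X^n/\Gamma$ the quotient map. Put
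$$\MC_{\Gamma,R}:=(R\otimes\pi_*\MC^{\boxtimes n})^\Gamma\in D^b\mh(X^n/\Gamma).$$
Theorem \ref{product} is deduced from our main result.

\begin{theorem}\label{main}
There is a unique map $\sigma_{\Gamma,R}:\K(X)\to\K(X^n/\Gamma)$ such that
$$\T(\MC_{\Gamma,R})=\sigma_{\Gamma,R}\big(\T(\MC)\big)\qquad\text{for all }\MC\in D^b\mh(X).$$
It commutes with proper push-forward and open restriction, and it is given, without reference to Hodge theory, by formula \eqref{fibrewise}. With $\sigma^n:=\sigma_{\Sigma_n,\Q}$ and $\sigma_t:=\sum_{n\ge0}\sigma^nt^n$, one has in $P\K(X)$
\begin{equation}\label{expo}
\sigma_t(a+b)=\sigma_t(a)\,\sigma_t(b),\qquad\sigma_t(ya)=\sigma_{yt}(a).
\end{equation}
\end{theorem}

\begin{cor}\label{lambda}
The operations $\sigma^n$, followed by push-forward along the maps $(X^{(m)})^{(n)}\to X^{(mn)}$, are the symmetric powers of a special $\lambda$-ring structure on $\bigoplus_m\K(X^{(m)})$. If $R_\mu$ is the irreducible representation attached to a partition $\mu$ of $n$, then
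$$\T(\MC_{\Sigma_n,R_\mu})=\det\big(\sigma^{\mu_i-i+j}\,\T(\MC)\big)_{i,j}.$$
\end{cor}

The right-hand side of \eqref{rational} depends only on a homology class and on the topology of $X$. This feature survives over the integers. Let $ku$ be topological connective $K$-theory, and let $X^+$ be $X$ with a point at infinity added. In Section \ref{top} we recall the realization map $\re:\K(X)\to\prod_k\widetilde{ku}_{2k}(X^+)$.

\begin{theorem}\label{topological}
For pointed compact polyhedra $Y$ there are operations
$$\sigma^{\rm top}_{\Gamma,R}:\prod_{k\ge0}\widetilde{ku}_{2k}(Y)\longrightarrow\prod_{k\ge0}\widetilde{ku}_{2k}(Y^{\wedge n}/\Gamma),$$
natural for all continuous pointed maps, such that $\re\circ\,\sigma_{\Gamma,R}=\sigma^{\rm top}_{\Gamma,R}\circ\re$ for every variety $X$. In particular,
$$\re\T(\MC_{\Gamma,R})=\sigma^{\rm top}_{\Gamma,R}\big(\re\T(\MC)\big).$$
\end{theorem}

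\subsection{Denominators and torsion}
Define Adams operations $\psi^r:\K(X)\to\K(X^{(r)})$ by $\sum_{r\ge1}\psi^r(a)t^r=\sigma_t(a)^{-1}\,t\frac{d}{dt}\sigma_t(a)$. They are integral lifts of the terms of \eqref{rational}, but they no longer come from the diagonal.

\begin{prop}\label{compare}
\begin{enumerate}
\item[(a)] One has $td_*\,\kappa\,\psi^r=\Psi_r\,d^r_*\,td_*\,\kappa$. Hence Theorem \ref{main} implies \eqref{rational}.
\item[(b)] For $X=\PP^1$ and every $r\ge2$, the class $\psi^r\T(X)$ does not lie in $d^r_*\K(X)$, even modulo torsion.
\item[(c)] For $X=\A^k$, the class $\delta_{k,n}:=\T(X^{(n)})-[\OO_{X^{(n)}}]_{kn}$ is torsion. If $k\ge n$ and $k$ is prime to $n!$, its order is divisible by every prime $p\le n$. Moreover $\delta_{4,2}\neq0$, although $\cyc\delta_{4,2}=0$.
\end{enumerate}
\end{prop}

Thus the classes computed here carry torsion that neither the rational Hirzebruch classes nor the integral Chern classes detect.

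\medskip
The proofs in \cite{Za,Mo,CMSSY,MS} average Lefschetz contributions over the group, which is not possible integrally. We instead push Atiyah's external powers \cite{At} down to the quotient, and control the dimension of their supports. The dimension count in Lemma \ref{full} is close in spirit to the proposal of Fukaya and Ono for integral Euler classes of orbifolds \cite{FO}. The use of families that are finite over a parameter space follows the ideas of Friedlander--Voevodsky \cite{FV} and of Segal \cite{Se}. From Hodge theory we need the symmetric group actions of \cite{MSS} and Laumon's direct image formula \cite{La}.

\section{Conic sheaves and connective $K$-theory}\label{conic}

We use the following properties of $CK_*$, for which see \cite{Cai,DL}. It has proper push-forwards, smooth pull-backs, external products and right exact localization sequences, and $CK_*/\beta=CH_*$. Pull-back along a torsor under a vector bundle is bijective. So is the map
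\begin{equation}\label{pb}
\bigoplus_{k\le N}CK_k(X)\to CK_N(X\times\PP^N),\qquad(a_k)\mapsto\sum_k a_k\times[\OO_{\PP^{N-k}}]_{N-k}.
\end{equation}

\begin{lemma}[Generators]\label{gen}
For each irreducible closed $V\subset X$, choose $b_V\in\K(V)$ whose restriction to some dense open set $U$ has the form $\pm y^j[\OO_U]_{\dim V}$. Then the images of the $b_V$ generate $\K(X)$ over $\Z[y^{\pm1}]$.
\end{lemma}

\begin{proof}
The classes $[\OO_V]_{\dim V}$ generate. By localization, $b_V\mp y^j[\OO_V]_{\dim V}$ comes from $V\setminus U$. Now use induction on the dimension.
\end{proof}

Let $E\to X$ have rank $e$. A conic sheaf on $E$ is a finitely generated graded $\operatorname{Sym}(E^\vee)$-module. We let $y$ act by lowering degrees by one, so a piece of degree $p$ counts with weight $y^{-p}$. Let $\sS(E)$ be the Grothendieck group of small conic sheaves. Let $\sA(E)$ be its image in the Grothendieck group of conic sheaves of dimension at most $e+1$. (For a Borel-type version of such groups, see \cite{KM}.) A bounded complex with small conic cohomology has a class in $\sS(E)$. A surjection of bundles induces pull-backs on $\sS$ and $\sA$.

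\begin{lemma}[Homotopy]\label{homotopy}
\begin{enumerate}
\item[(a)] Let $B=\A^1$ or $\PP^1$. Let $\GC$ be a bounded complex of conic sheaves on $E\times B$, such that the support of its cohomology has small fibres over $B$. Then the class in $\sA(E)$ of the derived fibre $\GC_s$ is independent of $s\in B$.
\item[(b)] Let $e\ge\dim X$. Two elements of $\sS(E)$ with the same image in $\sA(E)$ are of the form $[\GC_0]$ and $[\GC_\infty]$, where $\GC$ is as in (a), has zero differential, and has terms flat over $B=\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:E\times\PP^1\to E$ be the projection.

(a) We may assume that $\GC$ is a sheaf, and extend it to a conic sheaf of dimension at most $e+1$ on $E\times\PP^1$. In the Grothendieck group of conic sheaves of dimension at most $e+1$, we then have $[\GC_s]=[Rp_*\GC]-[Rp_*(\GC\otimes\OO_{\PP^1}(-1))]$.

(b) The zero section is small. So the category of conic sheaves of dimension at most $e+1$, modulo small ones, is the category of sheaves of dimension at most $e$ on $\PP(E)$, modulo those of lower dimension. By localization and d\'evissage \cite{Qu}, the kernel of $\sS(E)\to\sA(E)$ is generated by boundaries $\partial(Y,g)$. Here $Y\subset E$ is an irreducible cone of dimension $e+1$, and $g$ is a non-constant $\C^*$-invariant rational function on $Y$.

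Let $\widetilde Y\subset E\times\PP^1$ be the closure of the graph of $g$. For $m\gg0$, the coordinates of $\PP^1$ give two injections $p_*\OO_{\widetilde Y}(m-1)\to p_*\OO_{\widetilde Y}(m)$. Their ratio is $g$, and their cokernels are $\OO_{\widetilde Y_0}$ and $\OO_{\widetilde Y_\infty}$. Hence $\partial(Y,g)=\pm([\OO_{\widetilde Y_0}]-[\OO_{\widetilde Y_\infty}])$, and replacing $g$ by $1/g$ changes the sign. We can therefore take for $\GC$ a direct sum of sheaves $\OO_{\widetilde Y}$ and of a complex pulled back from $E$.
\end{proof}

\begin{prop}\label{thom}
There are $\Z[y^{\pm1}]$-linear maps $\eps:\sA(E)\to\K(X)$ with the following properties.
\begin{enumerate}
\item[(a)] $\eps\circ q^*=\eps$ for every surjection of bundles $q:E'\to E$.
\item[(b)] If a sheaf $\FC$ of dimension at most $k$ is placed in degree $0$ on the zero section of $X\times\A^k$, its image is $(-y)^{-k}[\FC]_k$.
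\item[(c)] $\eps$ is bijective if $e>\dim X$.
\item[(d)] $\eps$ commutes with external products, open restrictions, and the push-forwards $\sA(f^*E)\to\sA(E)$ for proper $f$.
\item[(e)] $\kappa\,\eps[\GC]=[L0^*\GC]$, where $0$ is the zero section.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $F\subset E$ be a subbundle whose total space is small. By homotopy invariance, pull-back identifies $G_0(X)[y^{\pm1}]$ with the Grothendieck group of all conic sheaves on $F$. We claim that
\begin{equation}\label{ses}
0\to G_0(X)[y^{\pm1}]\to\sA(E)\to CK_{e-1}\big(\PP(E)\setminus\PP(F)\big)\to0
\end{equation}
is exact. With $\sS(E)$ and $K_{(e-1)}$ in place of the last two groups, it is right exact by localization. It stays right exact because the relations $\partial(Y,g)$ on the open set lift, by taking closures. The first map followed by $L0^*$ is multiplication by $\sum_i(-y)^{-i}[\Lambda^i(E/F)^\vee]$. This polynomial in $y^{-1}$ has constant term $1$, so the first map is injective.

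Now let $q:E'\to E$ be surjective with kernel $F$, and let $e>\dim X$. Then $q^*$ maps the sequence \eqref{ses} for $0\subset E$ to that for $F\subset E'$. The map $\PP(E')\setminus\PP(F)\to\PP(E)$ is a torsor under a vector bundle. Hence $q^*:\sA(E)\to\sA(E')$ is bijective.

\emph{Step 2.} Let $r>\dim X$. For $k\le r$ put
\begin{equation}\label{theta}
\theta_r[\FC]_k:=(-y)^k[\FC\boxtimes\OO_L]\in\sA(X\times\A^r),
\end{equation}
where $L\subset\A^r$ is a linear subspace of codimension $k$. If $L$ is a hyperplane in $L'$, then $[\FC\boxtimes\OO_L]=(1-y^{-1})[\FC\boxtimes\OO_{L'}]$ among sheaves of dimension at most $r+1$. This shows that \eqref{theta} is independent of $L$, and that $\theta_r\beta=(1-y)\theta_r$. Since $\beta:CK_k\to CK_{k+1}$ is bijective for $k\ge r$, the map $\theta_r$ extends to a linear map on $\K(X)$. These maps are compatible with pull-back along all linear surjections $\A^{r'}\to\A^r$.

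The submodule $CK_{\ge r}(X)[y^{-1}]\cong G_0(X)[y^{\pm1}]$ is mapped isomorphically onto the left term of \eqref{ses} for $F=0$. The quotient of $\K(X)$ by this submodule is $\bigoplus_{k<r}CK_k(X)$. On the quotient, $\theta_r$ differs from \eqref{pb} by the triangular automorphism $a_k\mapsto(\beta-1)^ka_k$. So $\theta_r$ is bijective.

\emph{Step 3.} Let $p_1,p_2$ be the projections of $E\oplus\A^r$, with $r>\dim X$. By Steps 1 and 2, we can define $\eps(a)$ by
$$p_1^*a=p_2^*\,\theta_r\,\eps(a).$$
Pulling this equation back shows that $\eps$ is independent of $r$, and proves (a). Property (b) follows from \eqref{theta}, and (c) from Step 1. Properties (d) and (e) follow from the corresponding statements for $\theta_r$, which are read off from \eqref{theta}. Note also that $\eps=\theta_r^{-1}$ for $E=X\times\A^r$.
\end{proof}

\section{Generating series for integral Hirzebruch classes}\label{series}

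\subsection{Construction of the operations}
Fix $\Gamma\subset\Sigma_n$ and a bundle $E\to X$. Then $E^n$ is a $\Gamma$-equivariant bundle on $X^n$.

\begin{defn}
A \emph{frame} is a vector bundle $W$ on $X^n/\Gamma$ with an equivariant bundle map $\rho:\pi^*W\to E^n$. It is \emph{admissible} for a small cone $C\subset E$ if $\dim\rho^{-1}(C^n)\le\rk W$. It is \emph{full} if, at each $x\in X^n$, the image of $\rho$ consists of all vectors fixed by the stabilizer $\Gamma_x$.
\end{defn}

Note that the image of any frame at $x$ is fixed by $\Gamma_x$. The operations are obtained from the next four lemmas.

\begin{lemma}[Admissibility]\label{full}
Full frames exist, and they are admissible for every small cone.
\end{lemma}

\begin{proof}
A $\Gamma_x$-fixed vector extends equivariantly to the orbit of $x$. Extend it further to an invariant affine neighbourhood, and average. This gives an invariant local section through the given vector. So any bundle $W$ that surjects onto the coherent sheaf of invariant sections of $E^n$ is a full frame.

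Let $(W,\rho)$ be full. Consider the locus in $X^n$ where the stabilizer is a given subgroup $H$, and let $H$ have $\ell$ orbits on $\{1,\dots,n\}$. Then $(E^n)^H=E^\ell$, and $C^n$ meets it in $C^\ell$. Over this locus, $\rho$ is a surjection of bundles onto $E^\ell$, with kernel of rank $\rk W-\ell e$. As $\dim C^\ell\le\ell e$, the preimage has dimension at most $\rk W$.
\end{proof}

Let $\GC$ be a bounded complex of $\Gamma$-equivariant conic sheaves on $E^n$, with cohomology supported on $C^n$ for a small cone $C$. A linear map of bundles has finite Tor-dimension. So for an admissible frame we can put
$$\Phi_\Gamma(\GC):=\eps\big[(\pi_*L\rho^*\GC)^\Gamma\big]\in\K(X^n/\Gamma),$$
where $\pi$ also denotes the finite map $\pi^*W\to W$. This is additive in $\GC$ and $\Z[y^{\pm1}]$-linear.

\begin{lemma}[Independence]\label{indep}
The class $\Phi_\Gamma(\GC)$ is the same for all admissible frames.
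\end{lemma}

\begin{proof}
Let $(W,\rho)$ be admissible and $(W',\rho')$ full. The frame $(W\oplus W',\,s\rho+(1-s)\rho')$ is full for $s\ne1$, and admissible for $s=1$. By Lemma \ref{homotopy}(a), it gives the same class for all $s\in\A^1$. At $s=1$ and $s=0$ the complex is pulled back from $W$ and from $W'$, respectively. Apply Proposition \ref{thom}(a).
\end{proof}

Let $\mathsf R_n$ be the Grothendieck group of $\Sigma_n$-equivariant conic sheaves on $E^n$ that are supported on $C^n$ for some small $C$. External product followed by induction makes $\prod_n\mathsf R_nt^n$ a commutative ring. For a bounded complex $\GC$ of small conic sheaves, put $P_t(\GC):=\sum_n[\GC^{\boxtimes n}]t^n$.

A short exact sequence $\GC'\to\GC\to\GC''$ of complexes gives an equivariant filtration of $\GC^{\boxtimes n}$ with quotients $\Ind_{\Sigma_i\times\Sigma_{n-i}}^{\Sigma_n}(\GC'^{\boxtimes i}\boxtimes\GC''^{\boxtimes(n-i)})$. Also $P_t(\GC)=1$ if $\GC$ is acyclic. So $P_t=\sum_nP_nt^n$ is defined on $\sS(E)$, and
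\begin{equation}\label{Pt}
P_t(a+b)=P_t(a)P_t(b),\qquad P_t(ya)=P_{yt}(a).
\end{equation}
By the K\"unneth formula, $P_n[\GC]=[\GC^{\boxtimes n}]$ remains true if only the cohomology of $\GC$ is small.

\begin{lemma}[Descent]\label{descent}
For $a\in\sS(E)$, the class $\Phi_\Gamma(R\otimes P_n(a))$ depends only on $\eps(a)\in\K(X)$, and not on $E$ or $a$.
\end{lemma}

\begin{proof}
Let $q:E'\to E$ be surjective. If $(W,\rho)$ is admissible for $q^{-1}(C)$, then $(W,q^n\circ\rho)$ is admissible for $C$, and the two frames produce the same complex on $W$. So we may replace $a$ by $q^*a$. Two elements $a,a'$ with the same image under $\eps$ can thus be pulled back to one bundle $E$ of rank greater than $\dim X$. There they agree in $\sA(E)$, by Proposition \ref{thom}(c).

Write $a=[\GC_0]$ and $a'=[\GC_\infty]$ as in Lemma \ref{homotopy}(b). Let $\GC^{[n]}$ be the external power of $\GC$ relative to $\PP^1$. It is an equivariant complex on $E^n\times\PP^1$, flat over $\PP^1$, with fibres $\GC_s^{\boxtimes n}$. Choose a full frame $(W,\rho)$. By Lemma \ref{full}, the support of the complex $(R\otimes\pi_*L\rho^*\GC^{[n]})^\Gamma$ on $W\times\PP^1$ has small fibres. Its derived fibres at $0$ and $\infty$ compute the two classes in question. Apply Lemma \ref{homotopy}(a).
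\end{proof}

We can therefore define $\sigma_{\Gamma,R}:\K(X)\to\K(X^n/\Gamma)$ by
\begin{equation}\label{sigma}
\sigma_{\Gamma,R}(\eps(a)):=\Phi_\Gamma(R\otimes P_n(a)).
\end{equation}
By construction it commutes with open restriction.

\begin{lemma}[Multiplicativity]\label{mult}
For $\Gamma'\subset\Gamma$, with $g:X^n/\Gamma'\to X^n/\Gamma$, one has $\Phi_\Gamma\circ\Ind_{\Gamma'}^\Gamma=g_*\circ\Phi_{\Gamma'}$. Also $\Phi_{\Gamma_1\times\Gamma_2}(\GC_1\boxtimes\GC_2)=\Phi_{\Gamma_1}(\GC_1)\times\Phi_{\Gamma_2}(\GC_2)$. Consequently \eqref{expo} holds.
\end{lemma}

\begin{proof}
If $(W,\rho)$ is admissible for $\Gamma$, then $(g^*W,\rho)$ is admissible for $\Gamma'$. The first identity now follows from Frobenius reciprocity and Proposition \ref{thom}(d). For the second, use the product of two admissible frames. So the maps $\Phi_{\Sigma_n}$ form a ring homomorphism $\prod_n\mathsf R_nt^n\to P\K(X)$, and \eqref{Pt} gives \eqref{expo}.
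\end{proof}

\subsection{Finite families}
Call a bounded complex of conic sheaves on $X\times\A^{N+1}$ a \emph{finite family} if the support of its cohomology has finite fibres over $\A^{N+1}\setminus0$. For $N\ge\dim X$ this support is small. Let $\Delta:X^n\times\A^{N+1}\to(X\times\A^{N+1})^n$ be induced by the diagonal of $\A^{N+1}$.

\begin{lemma}[Moving]\label{moving}
If $N\ge\dim X$, every element of $\K(X)$ is $\eps[\GC]$ for a finite family $\GC$. If $N\ge n\dim X$, then for every finite family
\begin{equation}\label{fibrewise}
\sigma_{\Gamma,R}(\eps[\GC])=\eps\big[(R\otimes\pi_*L\Delta^*\GC^{\boxtimes n})^\Gamma\big].
\end{equation}
The maps $\sigma_{\Gamma,R}$ commute with proper push-forward.
\end{lemma}

\begin{proof}
Let $V\subset X$ be closed and irreducible of dimension $k$, and choose a quasi-finite map $g:V\to\PP^k$. View $\PP^k$ as the projective space of binary forms of degree $k$, and $\A^{N+1}$ as the space of binary forms of degree $N$. Put
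$$F_V:=\{(v,\phi)\in V\times\A^{N+1}: g(v)\text{ divides }\phi\}.$$
This is a subbundle of corank $k$. A non-zero form has finitely many divisors, so $\OO_{F_V}$ is a finite family. Over an open set $U$ where the quotient bundle is trivial, $\eps[\OO_{F_V}]=(-y)^{-k}[\OO_U]_k$ by Proposition \ref{thom}(a),(b). Lemma \ref{gen} gives the first assertion.

If $C$ is the support of a finite family, then $\dim\Delta^{-1}(C^n)\le\max(N+1,n\dim X)$. So $\Delta$ is an admissible frame, and \eqref{fibrewise} follows from Lemma \ref{indep}.

Let $f$ be proper, and take $N$ large for both its source and its target. Then $Rf_*\GC$ is a finite family. By the K\"unneth formula and Tor-independent base change, $L\Delta^*(Rf_*\GC)^{\boxtimes n}\simeq Rf^n_*L\Delta^*\GC^{\boxtimes n}$ equivariantly. Now use \eqref{fibrewise} and Proposition \ref{thom}(d).
\end{proof}

\subsection{Proofs of the generating series formulae}
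Hodge theory enters only through the next lemma, which is proved in Section \ref{hodge}.

\begin{lemma}[Characteristic sheaves]\label{char}
The class $\T(\MC)$ is independent of the embedding and satisfies \eqref{special}. Every element of $\K(X)$ has the form $\T(\MC)$. Moreover
\begin{equation}\label{key}
\T(\MC_{\Gamma,R})=\Phi_\Gamma\big(R\otimes(\gr^F\MC)^{\boxtimes n}\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sigma}, the right-hand side of \eqref{key} is $\sigma_{\Gamma,R}(\T(\MC))$. Uniqueness holds because $\T$ is surjective. The other assertions were proved above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
An expression of the required form exists by Lemma \ref{gen} and resolution of singularities. Let $V$ be smooth and irreducible of dimension $k$. By Theorem \ref{main}, it suffices to show that
\begin{equation}\label{zeta}
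\sigma_t\big((-y)^{-k}[\OO_V]_k\big)=\zeta_V(t).
\end{equation}
The class $(-y)^{-k}[\OO_V]_k$ is represented by the zero section of $E=V\times\A^k$. The sheaf of invariant sections of $E^n$ is $(q_*\OO)^{\oplus k}$. So the bundle $W$ of the Introduction is a full frame. View $\rho$ as a map $\pi^*W\to\C^{kn}$, and let $Z$ be its zero scheme.

Stratify $V^n$ by the pattern of equal coordinates. By the proof of Lemma \ref{full}, the part of $Z_{\rm red}$ over each non-empty stratum is a vector bundle, irreducible and of dimension $\rk W$. The closures of these parts are the components of $Z$. Since $\pi^*W$ is smooth of dimension $kn+\rk W$, the scheme $Z$ is a local complete intersection. Hence $L\rho^*\OO_V^{\boxtimes n}=\OO_Z$.

We claim that $Z$ is reduced. Given $x=(x_1,\dots,x_n)$, choose an affine open set $U$ containing all $x_i$, and a map $s:U\to\C^k$ with a simple zero at each $x_i$. The invariant section $s^n:U^n\to\C^{kn}$ lifts to a section $\tilde s$ of $W$ over the affine variety $U^{(n)}$. As $s^n=\rho\circ\pi^*\tilde s$ is \'etale at $x$, the map $\rho$ is smooth at the point $(\pi^*\tilde s)(x)\in Z$. So every component of $Z$ contains a smooth point of $Z$. Being Cohen--Macaulay, $Z$ is reduced.

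Thus $Z/\Sigma_n$ is the reduced cone $C_n(V)$, and $(\pi_*\OO_Z)^{\Sigma_n}=\OO_{C_n(V)}$. This proves \eqref{zeta}, and with it the independence of $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lambda}]
Fix $d$ and $N\ge d\dim X$. Consider finite direct sums of finite families on the varieties $X^{(m)}$, as objects of the derived categories. Derived external product over $\A^{N+1}$, followed by addition of zero-cycles, makes them a $\Q$-linear Karoubian symmetric monoidal category. The split Grothendieck ring of any such category is a special $\lambda$-ring under exterior powers \cite{He}.

The map $\eps$ sends this ring onto the quotient $\bigoplus_{m\le d}\K(X^{(m)})$ of $\bigoplus_m\K(X^{(m)})$. It preserves products, by Proposition \ref{thom}(d) and the case $n=1$ of Lemma \ref{indep}. It preserves symmetric powers by \eqref{fibrewise}. As $d$ is arbitrary, the first assertion follows.

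By Lemma \ref{mult}, $\sigma_{\Sigma_n,R}=\prod_i\sigma^{n_i}$ if $R$ is induced from the trivial representation of $\prod_i\Sigma_{n_i}$. Since $\sigma_{\Sigma_n,R}$ is additive in $R$, the Jacobi--Trudi identity gives the second assertion.
\end{proof}

\section{Characteristic sheaves of symmetric powers}\label{hodge}

Let $X$ be closed in a smooth variety $M$ of pure dimension, and put $E=T^*M|_X$. We work with right $\mathcal D$-modules and use three known facts.

\begin{enumerate}
\item[(H1)] For $\NC\in\mh(X)$, the graded module $\gr^F\NC$ is a conic sheaf on $E$ \cite[Lemme 3.2.6]{Sa1}. It is small, since $\NC$ is holonomic. The functor $\gr^F$ is exact and commutes with external products.
\item[(H2)] For a bounded complex $\MC$, the group $\Sigma_n$ acts on the complex $\MC^{\boxtimes n}$ itself. On the underlying filtered right $\mathcal D$-modules, it permutes the factors with the Koszul signs \cite[1.3, 1.7 and Theorem 1.9]{MSS}.
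\item[(H3)] Let $f:M\to M'$ be a projective morphism of smooth varieties which is finite on $X$. Put $W=T^*M'|_{f(X)}$, and let $\rho:f^*W\to E$ be the codifferential. Then $f_*$ is exact on $\mh(X)$, and
$$\gr^Ff_*\NC\simeq f_*L\rho^*\gr^F\NC .$$
\end{enumerate}
Fact (H3) is Laumon's formula \cite{La} combined with Saito's strictness theorem \cite{Sa1,Sa2}; see also \cite{PS}. The derived pull-back may be computed over $X$ or over $M$, as both cotangent bundles are flat over the base. The isomorphism comes from $\gr^F\mathcal D_{M\to M'}=f^*\operatorname{Sym}T_{M'}$. It is therefore natural in $\NC$ and compatible with automorphisms of $M$ over $M'$.

\begin{proof}[Proof of Lemma \ref{char}]
\emph{Independence of the embedding.} Given closed embeddings of $X$ in $M_1$ and $M_2$, we compare each with the diagonal embedding in $M_1\times M_2$. Choose a smooth projective compactification $\overline M_2$, and apply (H3) to $M_1\times\overline M_2\to M_1$. If $\GC$ is the sheaf $\gr^F\NC$ for the diagonal embedding, then the sheaf for $M_1$ is $L\rho^*\GC=\rho^*\GC$. Its support is $\rho^{-1}(\operatorname{supp}\GC)$, which is small by (H1). So $\rho$ is an admissible frame for $n=1$, as is the identity. Lemma \ref{indep} gives $\eps[L\rho^*\GC]=\eps[\GC]$. In particular, $\T$ commutes with open restrictions and closed embeddings.

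\emph{Formula \eqref{key}.} Embed $M^n/\Gamma$ as a closed subvariety of a smooth variety $M'$, and let $f:M^n\to M'$ be the resulting finite map. Its codifferential is a frame $\rho:\pi^*W\to E^n$ with $W=T^*M'|_{X^n/\Gamma}$.

This frame is full. Indeed, let $\eta$ be a $\Gamma_x$-fixed covector at $x$. On an invariant affine neighbourhood, choose a function whose differential at $gx$ is $g\eta$, for all $g\in\Gamma$. Its average has differential $\eta$ at $x$, and is locally pulled back from $M'$.

As $\pi_*$ and the invariants are exact, $\MC_{\Gamma,R}$ is computed term by term. For a term $\NC$ of $\MC^{\boxtimes n}$, fact (H3) gives
$$\gr^F(R\otimes\pi_*\NC)^\Gamma\simeq(R\otimes\pi_*L\rho^*\gr^F\NC)^\Gamma .$$
By (H1) and (H2), $\gr^F(\MC^{\boxtimes n})=(\gr^F\MC)^{\boxtimes n}$ equivariantly. The alternating sum over the terms gives \eqref{key}.

\emph{Surjectivity.} Let $U$ be smooth of dimension $k$, with trivial cotangent bundle. Then $\gr^F(\Q_U^H[k])$ is $\omega_U\simeq\OO_U$, in degree $-k$ on the zero section. By Proposition \ref{thom}(b),
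\begin{equation}\label{generic}
\T(U)=[\OO_U]_k .
\end{equation}
Shifts and Tate twists multiply $\T$ by $-1$ and $y^{\pm1}$. So Lemma \ref{gen}, with $b_V=\T(V)$, shows that $\T$ is surjective.

\emph{Specializations.} The Koszul complex computing $L0^*\gr^F\MC$ is $\gr^FDR(\MC)$. Hence $\kappa\,\T(\MC)=\sum_p[\gr^F_{-p}DR(\MC)]\,y^p$. Its image under $td_*$ is $T_{(-y)*}(\MC)$ by definition.

For a small conic sheaf $\GC$, take the class of its $e$-dimensional cycle in the $\C^*$-equivariant Chow group of $E$. Restrict it to the zero section, and set the first Chern class of the scaling character equal to $-1$. Call the result $\operatorname{sh}(\GC)\in CH_*(X)$. This map is unchanged by $y$ and by pull-back along surjections. For $e\ge\dim X$ it factors through $\sA(E)$, by Lemma \ref{homotopy}(b). By \eqref{theta}, $\operatorname{sh}\circ\,\theta_r=\cyc$. Hence $\operatorname{sh}=\cyc\circ\,\eps$.

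The conormal variety of an irreducible $V\subset X$ is the birational image of a subbundle of $T^*M$ over the Nash blow-up of $V$. The quotient bundle is the dual Nash tangent bundle. So $\operatorname{sh}$ of the conormal variety is $(-1)^{\dim V}$ times the Chern--Mather class of $V$. Kashiwara's index formula and the definition of $c_*$ in \cite{MP} now give $\cyc\T(\MC)=c_*(\MC)$; compare \cite[Theorem 4.3]{AMSS}.
\end{proof}

\section{Topological invariance}\label{top}

In this section dimensions are real. We work with compact semialgebraic sets, which are polyhedra, and semialgebraic maps are understood to be continuous. Write $KU_0^\Gamma$ for equivariant periodic $K$-homology. We recall four facts.

\begin{enumerate}
\item[(T1)] The map $ku_{2k}(Z)\to KU_{2k}(Z)=KU_0(Z)$ is bijective if $\dim Z\le2k+1$, and injective if $\dim Z\le2k+2$. Indeed, the cofibre of $ku\to KU$ has homotopy only in degrees at most $-2$.
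\item[(T2)] If $Z$ lies in a complex $\Gamma$-manifold $M$, then $KU_0^\Gamma(Z)=KU^0_\Gamma(M,M\setminus Z)$ by duality. External powers of complexes of vector bundles define maps $P_n:KU_0(Z)\to KU_0^{\Sigma_n}(Z^n)$ \cite{At}. These are independent of $M$ and natural in $Z$, because the external power of a Thom class is the equivariant Thom class.
\item[(T3)] Given an equivariant map $Z\to(\PP^N)^n$, let $Z_\Delta$ be the preimage of the diagonal. Cap product with the Thom class of the diagonal gives $\Delta^!:KU_0^\Gamma(Z)\to KU_0^\Gamma(Z_\Delta)$, natural for maps over $(\PP^N)^n$. For $Z\subset M\times(\PP^N)^n$, it corresponds under (T2) to restriction.
\item[(T4)] For a $\Gamma$-variety, equivariant locally free resolutions on a smooth ambient variety define a map from the Grothendieck group of equivariant coherent sheaves to Borel--Moore $KU_0^\Gamma$. It commutes with proper push-forward, open restriction and external products. See \cite{BFM}, and \cite{Mo,Th} for group actions.
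\end{enumerate}

Let $\FC$ be a coherent sheaf on $X$ whose support $Z$ has complex dimension at most $k$. By (T4) and (T1), it has a class in $\widetilde{ku}_{2k}(Z^+)$, and hence in $\widetilde{ku}_{2k}(X^+)$. By the injectivity in (T1), this class depends only on $[\FC]_k$. The resulting map commutes with the Bott element, and $1-\beta$ is invertible on $\prod_k\widetilde{ku}_{2k}(X^+)$. This defines $\re$.

Let $Y$ be a compact polyhedron. The module $ku_*(\PP^N)$ is free over $\Z[\beta]$, so there is an isomorphism
\begin{equation}\label{thetatop}
\bigoplus_{k\le N}ku_{2k}(Y)\cong ku_{2N}(Y\times\PP^N),\qquad a_k\mapsto(-1)^ka_k\times\re[\OO_{\PP^{N-k}}(k)]_{N-k}.
\end{equation}
It is normalized to agree with \eqref{theta}, for $r=N+1$, away from the zero section.

\begin{defn}
A \emph{cycle} on $Y$ over $\PP^N$ consists of a compact semialgebraic set $Z$, a continuous map $g:Z\to Y$, a semialgebraic map $h:Z\to\PP^N$ with finite fibres, and an element $\xi\in KU_0(Z)=ku_{2N}(Z)$. Its \emph{class} is $(g,h)_*\xi\in ku_{2N}(Y\times\PP^N)$. Its \emph{power} is the cycle on $Y^n/\Gamma$ given by
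$$(R\otimes\pi_*\Delta^!P_n\xi)^\Gamma\in KU_0\big((Z^n)_\Delta/\Gamma\big).$$
\end{defn}

Note that $(Z^n)_\Delta$ is the $n$-th fibre power of $Z$ over $\PP^N$, so it again has finite fibres.

\begin{lemma}[General position]\label{position}
Let $B=\PP^N$ or $\PP^N\times\R$, and $d=\dim B$. Embed $B\subset\R^q$ as a real algebraic submanifold, with a semialgebraic tubular retraction $r$. Let $Z\subset\R^m$ be compact semialgebraic of dimension at most $d$. Let $f:Z\to B$ and $\delta:Z\to\R_{\ge0}$ be semialgebraic, and suppose that $f$ has finite fibres on $\delta^{-1}(0)$. Then $f_\phi:=r(f+\delta\phi)$ has finite fibres for a generic small polynomial map $\phi:\R^m\to\R^q$ of degree at most $d$.
\end{lemma}

\begin{proof}
Fix distinct points $z_0,\dots,z_d$ at which $\delta>0$. Polynomials of degree at most $d$ take arbitrary values at these points. So the condition $f_\phi(z_0)=\dots=f_\phi(z_d)$ has codimension $d^2$ in $\phi$. For generic $\phi$, the set of tuples satisfying it therefore has dimension at most $(d+1)d-d^2=d$. An infinite fibre of $f_\phi$ would meet $\{\delta>0\}$ in positive dimension. It would then give a set of such tuples of dimension at least $d+1$.
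\end{proof}

\begin{lemma}[Invariance]\label{invariance}
Every element of $ku_{2N}(Y\times\PP^N)$ is the class of a cycle. The class of the power of a cycle depends only on the class of the cycle.
\end{lemma}

\begin{proof}
We use that a continuous map of compact semialgebraic sets is homotopic to a semialgebraic one, relative to any closed semialgebraic subset on which it is already semialgebraic \cite{DK}.

Since $ku$ is connective, every class comes from the $2N$-skeleton $Z$ of $Y\times\PP^N$. Make the projection $Z\to\PP^N$ semialgebraic, and apply Lemma \ref{position} with $\delta=1$. This proves the first assertion.

Let $(Z_i,g_i,h_i,\xi_i)$, $i=0,1$, be cycles with the same class. We may assume that both $Z_i$ are non-empty. Take a simplicial mapping cylinder of $Z_0\sqcup Z_1\to Y\times\PP^N$, and let $Z$ be its $(2N+1)$-skeleton. Then $Z\supset Z_0\sqcup Z_1$, the given maps extend to $(g,h):Z\to Y\times\PP^N$, and $\xi_0=\xi_1$ in $KU_0(Z)$. We may take $h$ semialgebraic.

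Choose a semialgebraic map $\tau:Z\to[0,1]$ with $\tau^{-1}(i)=Z_i$. Apply Lemma \ref{position} to $(h,\tau)$, with $\delta=\tau(1-\tau)$ and with a retraction that preserves the $\R$-coordinate. We may then assume that $(h,\tau):Z\to\PP^N\times[0,1]$ has finite fibres. Nothing has changed on the $Z_i$, and still $\tau^{-1}(i)=Z_i$.

Let $Q\subset Z^n$ be the fibre power of $Z$ over $[0,1]$. We claim that
\begin{equation}\label{cobord}
P_n\xi_0=P_n\xi_1\quad\text{in }KU_0^\Gamma(Q).
\end{equation}
Embed $Z$ in $\C^m\times[0,1]$, with last coordinate $\tau$. Duality identifies $KU_1(Z,Z_0\sqcup Z_1)$ with $KU^0$ of $\C^m\times[0,1]$ with supports in $Z$. Under it, the boundary map becomes the difference of the restrictions to the two ends. As $\xi_1-\xi_0$ is a boundary, there is a class with supports in $Z$ that restricts to $\xi_0$ and $\xi_1$. Its external power relative to $[0,1]$ is an equivariant class on $\C^{mn}\times[0,1]$ with supports in $Q$. It restricts to $P_n\xi_0$ and $P_n\xi_1$. By the same duality, $P_n\xi_1-P_n\xi_0$ is the boundary of an element of $KU_1^\Gamma(Q,Z_0^n\sqcup Z_1^n)$. This proves \eqref{cobord}.

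By \eqref{cobord} and (T3), the two powers agree in $KU_0(Q_\Delta/\Gamma)$. But $Q_\Delta$ is the fibre power of $Z$ over $\PP^N\times[0,1]$, so its dimension is at most $2N+1$. By (T1), the powers agree in $ku_{2N}(Q_\Delta/\Gamma)$. Hence they agree in $ku_{2N}(Y^n/\Gamma\times\PP^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topological}]
By Lemma \ref{invariance} and \eqref{thetatop}, we obtain for each $N$ a map
$$\bigoplus_{k\le N}ku_{2k}(Y)\to\bigoplus_{k\le N}ku_{2k}(Y^n/\Gamma).$$
It is natural for continuous maps of $Y$, since these only change $g$.

Under \eqref{thetatop}, cap product with the Thom class of a hyperplane $\PP^{N-1}\subset\PP^N$ forgets the summand $k=N$. On cycles, embedded in $M\times\PP^N$ as in (T2), it is restriction to $M\times\PP^{N-1}$. This restriction commutes with powers. So our maps are compatible as $N$ varies, and they define a natural operation on $\prod_kku_{2k}(Y)$.

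Let $X$ be projective, embedded in a smooth projective variety $M$, and let $N\ge n\dim X$. By Lemma \ref{moving}, a class $a\in\K(X)$ is represented by a finite family. This family descends to a complex $\overline\GC$ on $X\times\PP^N$, whose support $Z$ is finite over $\PP^N$. A bounded locally free resolution $\mathcal E$ of $\overline\GC$ on $M\times\PP^N$ defines $\xi\in KU_0(Z)$. By \eqref{theta} and \eqref{thetatop}, the class of this cycle is the truncation of $\re(a)$.

The restriction of $\mathcal E^{\boxtimes n}$ to $M^n\times\PP^N$ represents $\Delta^!P_n\xi$. It is also an equivariant locally free resolution of $L\Delta^*\overline\GC^{\boxtimes n}$. Apply (T4) to the quotient map of $(Z^n)_\Delta$, tensor with $R$, and take invariants. By \eqref{fibrewise}, the power of our cycle represents the truncation of $\re\sigma_{\Gamma,R}(a)$. As $N$ is arbitrarily large, the algebraic and topological operations agree for projective $X$.

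For pointed $Y$, regard reduced homology as the kernel of the map to a point. Define $\sigma^{\rm top}_{\Gamma,R}$ as the above operation, followed by the collapse $Y^n/\Gamma\to Y^{\wedge n}/\Gamma$ and the quotient by the base point. Given any variety $X$, embed it as an open subset of a projective variety $\overline X\neq X$. Lift $a\in\K(X)$ to $\bar a\in\K(\overline X)$. By adding a class at a point of $\overline X\setminus X$, arrange that $\bar a$ maps to $0$ in $\K(pt)$. The collapse $\overline X\to X^+$ then sends $\re(\bar a)$ to $\re(a)$. The projective case, naturality, and the compatibility of $\sigma_{\Gamma,R}$ with open restriction finish the proof.
\end{proof}

\section{Comparison with the rational formula}\label{comparison}

\begin{proof}[Proof of Proposition \ref{compare}]
(a) Let $a=\eps[\GC]$, and write $L0^*\GC=\bigoplus_p\FC_p$ with $\FC_p$ of weight $y^p$. A frame maps the zero section to the zero section. So Proposition \ref{thom}(e) shows that $\kappa\,\sigma^n(a)$ is the class of the $n$-th symmetric power of $L0^*\GC$. Thus
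$$\kappa\,\sigma_t(a)=\prod_p\sum_{n\ge0}[\FC_p^{(n)}]\,(y^pt)^n .$$
Moonen's formula, in the form of \cite[Theorem 1.7(b)]{CMSSY}, says that for a bounded coherent complex $\FC$
$$\sum_{n\ge0}td_*(\FC^{(n)})\,t^n=\exp\Big(\sum_{r\ge1}\Psi_r\,d^r_*\,td_*(\FC)\,\frac{t^r}r\Big).$$
Therefore $td_*\,\kappa\,\sigma_t(a)=\exp\big(\sum_r\Psi_rd^r_*\,td_*\,\kappa(a)\,t^r/r\big)$. The logarithmic derivative gives the formula for $\psi^r$. Taking $a=\T(\MC)$ gives \eqref{rational}.

(b) Here $X^{(r)}=\PP^r$, and $d^r$ embeds $X$ as a rational normal curve of degree $r$. Let $\ell$ be the class of a line. For every $b\in\K(X)$, the degree two component of $td_*\,\kappa\,d^r_*b$ lies in $r\,\Z[y^{\pm1}]\,\ell$. On the other hand $T_{(-y)*}(X)=(1-y)[X]+(1+y)[pt]$. So by (a), the degree two component of $td_*\,\kappa\,\psi^r\T(X)$ is $(1-y^r)\ell$.

(c) Push-forward from $X^n=\A^{kn}$ is surjective on rational Chow groups. So $CH_j(X^{(n)})$ is torsion for $j<kn$. By induction on $j$, so is $CK_j(X^{(n)})$. By \eqref{generic}, $\delta_{k,n}$ comes from a proper closed subset. Hence it is torsion.

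Suppose that $k\ge n\ge p$ and $p\nmid k$. Let $F\subset X^n$ be the set of tuples of distinct points, and let $\Z/p$ act on it by a $p$-cycle. Since $F$ is $(2k-2)$-connected, the cohomology of $F/(\Z/p)$ agrees with $H^*(B\Z/p;\Z)=\Z[v]/(pv)$ in degrees at most $2k-2$. The map $F/(\Z/p)\to X^{(n)}$ is \'etale. By \eqref{special}, the pull-back of $\cyc\delta_{k,n}$ has cohomology class
$$\prod_{a\in\Z/p}(1+av)^k-1=(1-v^{p-1})^k-1 .$$
Its component $-kv^{p-1}$ has order $p$.

Finally let $k=4$ and $n=2$. The smooth locus of $X^{(2)}$ is $U=\A^4\times\big((\A^4\setminus0)/{\pm1}\big)$. Its complement is the isomorphic image of a proper linear subspace of $\A^8$, so $CH_*(X^{(2)})=CH_*(U)$. The second factor of $U$ is the complement of the zero section in $\OO_{\PP^3}(-2)$. Hence $CH^*(U)=\Z[v]/(2v,v^4)$, where $v=c_1(L)$ and $L$ is the sign line bundle. We have $TU=\OO^{\oplus4}\oplus L^{\oplus4}$, so $c(TU)=(1+v)^4=1$ and $\cyc\delta_{4,2}=0$. However,
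$$\kappa(\delta_{4,2})|_U=(1-y)^4(1-y[L])^4-(1-y)^8 .$$
The coefficient of $y$ is $4(1-[L])$. It is non-zero, because $U$ is homotopy equivalent to $\R\PP^7$, and $1-[L]$ generates $\widetilde{KU}{}^0(\R\PP^7)=\Z/8$.
\end{proof}

\end{document}
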